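\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\S{\mathbb{S}}
\def\Vol{{\rm Vol}\,}
\def\Div{{\rm div}}
\def\xb{\overline{X}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\hk{{\mathcal H}^k}
\def\An{{\mathcal A}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Optimal stability rates]{Optimal stability rates for hypersurfaces with small extrinsic radius or large $\lambda_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a closed hypersurface of $\R^{n+1}$ is $\eps$-extremal for the Reilly or the Hasanis-Koutroufiotis inequality, then the whole spectrum of the sphere injects into its spectrum with relative error at most $C(n)\eps^{\beta_n}$. The bound is uniform in the index and needs no assumption on curvature or volume. For $n\ge5$ we get $\beta_n=\frac1{n-1}$, and this is optimal. For a fixed eigenvalue we get the optimal exponent $\frac12$ in every dimension. We also find, in every dimension, the optimal rate of Hausdorff convergence when the mean curvature is bounded in $L^q$, $q>n-1$.
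\end{abstract}
\maketitle

\section{Introduction}

Several inequalities of extrinsic geometry are equalities only for round spheres. The stability of those of Reilly \cite{Re} and Hasanis-Koutroufiotis \cite{HK} was studied by Colbois and Grosjean \cite{CG} and Roth \cite{Ro}, then by Aubry, Grosjean and Roth \cite{AGR} and Aubry and Grosjean \cite{AG1,AG2}. These works describe the limits of almost extremal hypersurfaces and of any fixed part of their spectrum. Here we look for the best rates of convergence, and for estimates that hold for all eigenvalues at once.

In all that follows $n\ge2$, and $M^n$ is a closed connected manifold immersed in $\R^{n+1}$ by $X$. We write $H$ for its normalized mean curvature, $\xb$ for its center of mass and $R_{ext}$ for the radius of the smallest ball containing it. Its eigenvalues, repeated according to multiplicity, are $0=\lambda_0(M)<\lambda_1(M)\le\cdots$. The norms $\|\cdot\|_p$ refer to the probability measure $dv/\Vol M$. One has
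$$\|H\|_2\|X-\xb\|_2\ge1,\qquad \|H\|_2R_{ext}\ge1,\qquad \lambda_1(M)\le n\|H\|_2^2,$$
with equality only for the sphere $S_M=\xb+\|H\|_2^{-1}\S^n$. The associated pinchings are
\begin{align}
\|H\|_2\|X-\xb\|_2&\le1+\eps,\tag{$P_\eps$}\\
\|H\|_2R_{ext}&\le1+\eps,\tag{$R_\eps$}\\
n\|H\|_2^2&\le(1+\eps)\lambda_1(M).\tag{$\Lambda_\eps$}
\end{align}
Since $\|X-\xb\|_2^2\le\min(R_{ext}^2,n/\lambda_1)$, each of the last two implies $(P_\eps)$, and we only assume $(P_\eps)$. It is the endpoint $p=2$ of the pinching $\|H\|_p\|X-\xb\|_2\le1+\eps$, which is treated for $p>2$ in \cite{AGR,AG1}.

We begin with the shape of $M$. Let $\sigma$ be the uniform probability measure on $\S^n$.

\begin{theorem}\label{shape}
If $M$ satisfies $(P_\eps)$ with $\eps\le\eps_0(n)$, then
\begin{equation}\label{cmc}
\bigl\||H|-\|H\|_2\bigr\|_2\le7\sqrt\eps\,\|H\|_2,
\end{equation}
and for every Borel set $U\subset\S^n$,
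\begin{equation}\label{density}
\Bigl|\frac{\Vol\{X-\xb\in(0,\infty)\cdot U\}}{\Vol M}-\sigma(U)\Bigr|\le C(n)\sqrt\eps.
\end{equation}
\end{theorem}

\begin{theorem}\label{haus}
Let $A>0$ and $q\in[2,\infty]$, with $q>n-1$ if $n\ge4$. If $M$ satisfies $\Vol M\|H\|_q^n\le A$ and $(P_\eps)$ with $\eps\le\eps_0(n,q,A)$, then the Hausdorff distance between $X(M)$ and $S_M$ is at most $C(n,q,A)\,\omega(\eps)/\|H\|_2$, where
$$\omega(\eps)=\begin{cases}
\sqrt\eps&\text{if }n=2,3,\\
\eps^{\frac{q-n+1}{q-2}}&\text{if }n\ge4,\ q<n,\\
\sqrt{\eps\log(1/\eps)}&\text{if }n=4,\ q\ge4,\\
\eps^{\frac{2q-n}{n(q-2)}}&\text{if }n\ge5,\ q\ge n\quad(\eps^{2/n}\text{ if }q=\infty).
\end{cases}$$
In each case, for $A$ large enough, $\omega$ cannot be replaced by a function which is $o(\omega)$.
\end{theorem}

Hausdorff closeness is proved in \cite{AGR} for $q>n$, with a smaller exponent coming from a Moser iteration. It is extended in \cite{AG2} to $q>n-1$, with an unspecified rate, and that threshold is shown there to be critical. For $q=\infty$, Hu and Xu \cite{HX} obtain the exponent $\frac1{2(2n+1)}$ under a stronger pinching, in more general ambient spaces. Inequality \eqref{cmc} is stated in \cite{AG1} with $\eps^{1/8}$. The density estimates of \cite{AGR,AG2} concern balls and are not uniform in their radius.

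Our main result concerns the spectrum. Let $\mu_k=k(k+n-1)$ be the distinct eigenvalues of $\S^n$ and $m_k$ their multiplicities. We set
$$\alpha_n=\min\Bigl(n-2,\frac{n-1}2,2\Bigr),\qquad a_n=\frac{n-1-\alpha_n}2,\qquad\beta_n=\frac1{2a_n+2}.$$
Thus $\beta_2=\beta_3=\frac13$ and $\beta_4=\frac27$, while $a_n=\frac{n-3}2$ and $\beta_n=\frac1{n-1}$ for $n\ge5$.

\begin{theorem}\label{main}
If $M$ satisfies $(P_\eps)$ with $\eps\le\eps_0(n)$, there is an injective map $j:\N\to\N$ with $j(0)=0$ such that, whenever $\lambda_i(\S^n)=\mu_k$ and $k\ge1$,
\begin{equation}\label{each}
\Bigl|\frac{\lambda_{j(i)}(M)}{\lambda_i(S_M)}-1\Bigr|\le C(n)\min\Bigl(k^{a_n}\sqrt\eps,\ \frac1k+\sqrt\eps\Bigr).
\end{equation}
In particular, for every $i\in\N$,
\begin{equation}\label{unif}
|\lambda_{j(i)}(M)-\lambda_i(S_M)|\le C(n)\eps^{\beta_n}\lambda_i(S_M),\qquad
\lambda_i(M)\le\bigl(1+C(n)\eps^{\beta_n}\bigr)\lambda_i(S_M).
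\end{equation}
\end{theorem}

The corresponding theorem of \cite{AGR} assumes a bound on $\Vol M\|H\|_q^n$ for some $q>\max(4,n)$. Its error is exponential in $k$, and it covers $k=O(\log\frac1\eps)$. The curvature bound is removed in \cite{AG1}, where the estimates give a relative error $C(n,k)\eps^{1/16}$ once $\eps$ is small in terms of $k$. For a given $\eps$, both results concern finitely many eigenvalues.

One might hope for $\sqrt\eps$ in the first inequality of \eqref{unif}. This fails as soon as $n\ge4$.

\begin{theorem}\label{example}
There are $c(n)>0$ and $k_0(n)$ with the following property. For any $k\ge k_0$ and $\eps\in(0,1)$, some embedded hypersurface satisfying both $(R_\eps)$ and $(\Lambda_\eps)$ has fewer than $m_k$ eigenvalues $\lambda$ such that
$$\Bigl|\frac{\lambda}{\mu_k\|H\|_2^2}-1\Bigr|\le c(n)\min\Bigl(k^{\frac{n-3}2}\sqrt\eps,\ \frac1k\Bigr).$$
\end{theorem}

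\begin{remark}
For $n\ge5$, Inequality \eqref{each} is therefore optimal in both variables in the range $k_0\le k\le\eps^{-1/2}$. Taking $k\simeq\eps^{-1/(n-1)}$ shows that $\beta_n$ is optimal in the first inequality of \eqref{unif}. For fixed $k\ge k_0$, the rate $\sqrt\eps$ is optimal in every dimension. We do not determine the best uniform exponent for $n\le4$. It lies in $[\frac13,\frac12]$ for $n=2,3$ and in $[\frac27,\frac13]$ for $n=4$.
\end{remark}

As in \cite{AGR,AG1}, we transplant spherical harmonics to $M$. In low degree we control them by a weighted bound on the tilt of $M$. In high degree we control them only on average, and we make up for the lost eigenvalues with the neighbouring degrees.

Section \ref{prel} collects the basic identities. Theorems \ref{shape} and \ref{haus} are proved in Sections \ref{sdens} and \ref{shaus}. The weighted bound is the subject of Section \ref{stilt}. We apply it to harmonics in Section \ref{sharm} and prove Theorem \ref{main} in Section \ref{smain}. Section \ref{sex} contains the examples.

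The letters $C,c$ denote positive constants, not always the same, which depend only on $n$ (and on $q,A$ when we deal with Theorem \ref{haus}). We write $x\simeq x'$ for $cx\le x'\le Cx$. In Sections \ref{prel} to \ref{smain}, $M$ satisfies $(P_\eps)$ with $\eps$ small, and is normalized by $\xb=0$ and $\|H\|_2=1$.

\section{Preliminaries}\label{prel}

Integrals over $M$ are taken for $dv/\Vol M$ unless stated otherwise. Let $\nu$ be a local unit normal. Let $\Delta$, $\Delta^0$, $\Delta_S$ be the nonnegative Laplacians of $M$, $\R^{n+1}$, $\S^n$. For a function $F$ and a vector field $V$ on $\R^{n+1}$,
\begin{equation}\label{basic}
\Delta F=\Delta^0F+nH\,dF(\nu)+\nabla^0dF(\nu,\nu),\qquad\int_M\Div_MV=n\int_MH\scal V\nu.
\end{equation}
In particular $\Delta|X-p|^2=2n(H\scal{X-p}\nu-1)$ and $\int_MH\scal X\nu=1$.

\subsection{The $L^2$ estimate}
We set $r=|X|$, $Z=H\nu-X$ and $e=|Z|+|r-1|$.

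\begin{lemma}\label{L2}
We have $\|e\|_2\le7\sqrt\eps$.
\end{lemma}

\begin{proof}
As in \cite{AGR}, $\|Z\|_2^2=\|X\|_2^2-1\le3\eps$. The function $w=r^2-1$ satisfies $\Delta w=2n(w+\scal XZ)$ and $|\nabla w|=2|X^\top|\le2|Z|$. We multiply the equation by $w/(w+2)$ and integrate:
$$\|r-1\|_2^2\le\int_M\frac{w^2}{w+2}=\int_M\frac{|\nabla w|^2}{n(w+2)^2}-\int_M\frac{w\scal XZ}{w+2}\le2\|Z\|_2^2+2\|Z\|_2\|r-1\|_2.$$
Hence $\|r-1\|_2\le3\|Z\|_2$.
\end{proof}

Since $\bigl||H|-1\bigr|\le e$, this proves \eqref{cmc}.

\subsection{Radial projection}
Where $r>0$ we write $y=X/r$ and $\nu=\gamma y+\xi$ with $\xi\perp y$. The tilt of $M$ is $s=|\xi|=|\nabla r|$. Since $rs=|X^\top|$ and $|H\nu-y|\le e$, on $\{r\ge\frac14\}$ we have
\begin{equation}\label{point}
s+|H|s+|H-\gamma|+|H\gamma-1|\le Ce.
\end{equation}
For $f\in C^\infty(\S^n)$, Formula \eqref{basic} in polar coordinates reads
\begin{equation}\label{polar}
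\begin{split}
\Delta\bigl(g(r)f(y)\bigr)={}&\frac g{r^2}\bigl(\Delta_Sf+\nabla^2f(\xi,\xi)\bigr)+\Bigl(\frac{nHg}r+2\gamma\bigl(\frac gr\bigr)'\Bigr)df(\xi)\\
&+\Bigl(n\bigl(H\gamma-\frac1r\bigr)g'+s^2\bigl(\frac{g'}r-g''\bigr)\Bigr)f.
\end{split}
\end{equation}
In particular, for a fixed smooth $g$ with $g'$ supported in $[\frac14,4]$,
\begin{equation}\label{radial}
|\nabla g(r)|+|\Delta g(r)|\le Ce\,\mathbf 1_{\{r\le4\}}.
\end{equation}

Let $\An=\{\frac12\le r\le2\}\subset M$. Fix a smooth $\chi:\R\to[0,1]$ supported in $(\frac12,2)$ and equal to $1$ near $1$. Let $m$ be the measure on $\S^n$ defined by $\int f\,dm=\int_M\chi(r)^2r^{-n}f(y)$. With this weight, the error in the next lemma is quadratic.

\begin{lemma}\label{stress}
For every smooth vector field $W$ on $\S^n$,
$$\Bigl|\int_{\S^n}\Div W\,dm\Bigr|\le C\int_\An\bigl(s^2|\nabla W|(y)+es|W|(y)\bigr).$$
\end{lemma}

\begin{proof}
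For $V=\chi^2r^{1-n}W(y)$ we have
$$\Div_MV=\chi^2r^{-n}\bigl(\Div W-\scal{\nabla_\xi W}\xi+n\gamma\scal W\xi\bigr)-\gamma(\chi^2)'r^{1-n}\scal W\xi.$$
So \eqref{basic} gives
$$\int\Div W\,dm=\int_M\Bigl[\chi^2r^{-n}\bigl(\scal{\nabla_\xi W}\xi+n(rH-\gamma)\scal W\xi\bigr)+\gamma(\chi^2)'r^{1-n}\scal W\xi\Bigr].$$
On $\An$, both $|rH-\gamma|$ and $|(\chi^2)'|$ are at most $Ce$.
\end{proof}

\subsection{Hardy inequalities}
We use a classical argument (see \cite{Ca}). Let $p\in\S^n$ and $\tau>0$. Take either $U=X-p$ and $d=n$, or $U=X-\scal Xpp$ and $d=n-1$. Set $\rho=(|U|^2+\tau^2)^{1/2}$. For $0\le t<d$ we have $\Div_M(\rho^{-t}U)\ge(d-t)\rho^{-t}$. Hence, for any $\psi\in C^\infty(M)$,
\begin{equation}\label{hardy1}
(d-t)\int_M\psi^2\rho^{-t}\le\int_M\bigl(2|\psi||\nabla\psi|+n|H|\psi^2\bigr)\rho^{1-t},
\end{equation}
and by the Cauchy-Schwarz inequality
\begin{equation}\label{hardy2}
\int_M\psi^2\rho^{-t}\le\frac C{(d-t)^2}\int_M\bigl(|\nabla\psi|^2+H^2\psi^2\bigr)\rho^{2-t}.
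\end{equation}

\section{Proof of Inequality \eqref{density}}\label{sdens}

Let $\bar m=m(\S^n)$, and let $\vartheta\sigma$ be the absolutely continuous part of $m$. Since $|\chi^2r^{-n}-1|\le C|r-1|$, we have $|\bar m-1|\le C\sqrt\eps$. The idea of combining a weak $L^1$ bound with positivity comes from Allard's strong constancy lemma \cite{Al}.

\begin{lemma}\label{weak}
For every $t>0$, $\sigma\{|\vartheta-\bar m|>t\}\le C\eps/t$. In particular $\sigma\{\vartheta<\frac12\}\le C\eps$.
\end{lemma}

\begin{proof}
Take $W=\nabla u$ in the identity which proves Lemma \ref{stress}. By Lemma \ref{L2}, it says that $\Delta_Sm=\nabla^*\nabla^*A_2+\nabla^*A_1$, where $A_1,A_2$ are tensor-valued measures of mass at most $C\eps$. Thus
$$m-\bar m\sigma=\Delta_S^{-1}\nabla^*\nabla^*A_2+\Delta_S^{-1}\nabla^*A_1.$$
These two operators are classical pseudodifferential operators of order at most $0$, so they map $L^1$ boundedly into weak $L^1$ \cite[Chapters I and VI]{St}. They commute with rotations. We average the identity against a smooth approximate identity of $SO(n+1)$. This makes the measures smooth without increasing their mass, and gives the bound for the regularized densities. These converge in measure to $\vartheta$, because the regularizations of a singular measure tend to $0$ in measure.
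\end{proof}

The measure $m-\bar m\sigma$ has integral zero. Since $\vartheta\ge0$, its negative part has mass at most $\int_0^{\bar m}\min(1,C\eps/t)\,dt\le C\eps\log\frac1\eps$. Finally, $m$ differs from the image of $dv/\Vol M$ under $y$ by at most $C\|r-1\|_1$ in total variation. This proves \eqref{density}.

\section{Proof of Theorem \ref{haus}}\label{shaus}

We prove the estimate here and its optimality in Section \ref{sex}. If $n\le3$ we may take $q=2$. The Michael-Simon inequality \cite{MS} states that, for a smooth domain $\Omega\subset M$,
\begin{equation}\label{MS}
(\Vol\Omega)^{1-\frac1n}\le C\Bigl(\Vol\partial\Omega+\int_\Omega|H|\,dv\Bigr).
\end{equation}
With $\Omega=M$ we get $c\le\Vol M\le A$, and so $\|H\|_q\le C$. In this section we can therefore integrate with respect to $dv$. We write $\omega=\omega(\eps)$.

\subsection{$M$ lies near the sphere}
We use Talenti's level set method \cite{Ta}. Fix a smooth nondecreasing $g$, equal to $r-1$ on $[\frac12,2]$, with $g'$ supported in $[\frac14,4]$. It suffices to show that $\max u\le C\omega$ for $u=\pm g(r)$.

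Set $\tilde e=\min(e,|H|+7)$, which equals $e$ on $\{r\le4\}$. Then $|\Delta u|\le C\tilde e$, $|H|\le1+\tilde e$, $\|\tilde e\|_2\le C\sqrt\eps$ and $\|\tilde e\|_q\le C$. Let $I(v)$ be the integral over $[0,v]$ of the decreasing rearrangement of $\tilde e$. We have
$$I(v)\le C\min\bigl(\sqrt{\eps v},\,v^{1-\frac1q}\bigr).$$
Let $V(l)=\Vol\{u>l\}$, so that $V(l)\le C\eps/l^2$. Let $K$ be a large constant and $l_0=K\sqrt\eps$. Put $v_*=0$ if $n=2$ or $q>n$, and $v_*=K\eps^{n/(n-2)}$ otherwise. Let $l_*$ be the least $l\ge l_0$ with $V(l)\le v_*$.

For a regular value $l\in(l_0,l_*)$, the last term of \eqref{MS} on $\{u>l\}$ is at most $V+I(V)$. By our choices it is absorbed by the left-hand side. The coarea and Green formulas then give
$$cV^{2-\frac2n}\le(\Vol\{u=l\})^2\le-V'\int_{\{u=l\}}|\nabla u|\le-CV'I(V).$$
As $V$ is monotone, it follows that
\begin{equation}\label{tal}
l_*-l_0\le C\int_{v_*}^1I(v)\,v^{\frac2n-2}\,dv.
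\end{equation}
For $n\le3$ this is at most $C\sqrt\eps$. For $n\ge4$, put $v_1=v_*$ if $q\le n$ and $v_1=\eps^{q/(q-2)}$ if $q>n$. In the second case, $[0,v_1]$ contributes at most $Cv_1^{2/n-1/q}\le C\omega$ to \eqref{tal}. If $n\ge5$, the interval $[v_1,1]$ contributes at most $C\sqrt\eps\,v_1^{2/n-1/2}\le C\omega$. If $n=4$, by the one-dimensional Hardy inequality it contributes at most
$$C\Bigl(\int_0^1\frac{I(v)^2}{v^2}\,dv\Bigr)^{1/2}\Bigl(\log\frac1{v_1}\Bigr)^{1/2}\le C\sqrt{\eps\log(1/\eps)}\le C\omega.$$
So $l_*\le C\omega$, and we are done if $v_*=0$.

Otherwise $n\ge3$ and $q\le n$. We use \cite[Lemma 4.1]{AG2}, which rests on Topping's work \cite{To}. It implies that each point of an open set $\Omega\ne M$ is within distance $C((\Vol\Omega)^{1/n}+\int_\Omega|H|^{n-1})$ of $M\setminus\Omega$. With $\Omega=\{u>l_*\}$ we get
$$\max u\le l_*+C\eps^{\frac1{n-2}}+C\int_M\tilde e^{\,n-1}.$$
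The integral is at most $C\eps$ if $n=3$. If $n\ge4$ it is at most $C\eps^{(q-n+1)/(q-2)}$, by interpolation between $L^2$ and $L^q$. Hence $|r-1|\le C\omega$ on $M$ in all cases.

\subsection{The sphere lies near $M$}
We now know that $\chi(r)=1$ and $\tilde e=e$ on $M$. Let $p\in\S^n$ and $D=|y-p|$. We assume that $D\ge K\omega$ on $M$, for a new large constant $K$, and seek a contradiction. Set
$$E=\int_Me^2D^{2-n},\qquad S=\int_Ms^2D^{-n},\qquad J=\int_MD^{-n-2}.$$
Lemma \ref{stress} applies to fields which are smooth away from $p$. On the sphere, $W=\nabla D^{-n}$ has divergence $2nD^{-n-2}+\frac{n(n-2)}4D^{-n}$. Hence $J\le C(S+E)/(K\omega)^2$. An integration by parts and \eqref{radial} give
$$S=\int_M(r-1)\bigl(D^{-n}\Delta r-\scal{\nabla r}{\nabla D^{-n}}\bigr)\le C\omega\sqrt J\,(\sqrt E+\sqrt S)\le\frac CK(S+E).$$
So $S\le E$ for $K$ large. Next, let $W$ be the gradient of the Green function with pole $p$, normalized by $\Div W=1$ away from $p$. Then $|W|\le CD^{1-n}$ and $|\nabla W|\le CD^{-n}$, and Lemma \ref{stress} yields $1\le C(S+E)$. Therefore $E\ge c$.

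If $n=2$, this contradicts $E\le C\eps$. If $n\ge3$ and $q\le n$, it contradicts $E\le C\eps(K\omega)^{2-n}\le CK^{2-n}$. If $q>n$, fix $q'\in(n,q)$ and put $t=\frac{(n-2)q'}{q'-2}\in(1,n)$. By \eqref{hardy1} with $\psi=1$ and H\"older's inequality, $\int_M|X-p|^{-t}\le C\int_M|H|^t\le C$. As $|X-p|\le2D$, we get $E\le C\|e\|_{q'}^2$. This tends to $0$ with $\eps$ by interpolation, which is again a contradiction.\qed

\section{A weighted bound on the tilt}\label{stilt}

From now on no bound on $\Vol M$ or $\|H\|_q$ is assumed. We write $\alpha=\alpha_n$.

\begin{proposition}\label{tilt}
For every $p\in\S^n$, $\displaystyle\int_\An\frac{s^2+(r-1)^2}{|y-p|^\alpha}\le C\eps$.
\end{proposition}

\begin{proof}
For $n=2$ this follows from Lemma \ref{L2}, so let $n\ge3$. Fix a smooth $g$ supported in $[\frac14,4]$, with $|g(r)|\le|r-1|$ and $g(r)=r-1$ on $[\frac12,2]$. For $\tau\in(0,1]$, set
$$h=g(r),\qquad R=(|X-p|^2+\tau^2)^{1/2},\qquad b=\scal{X-p}\nu/R.$$
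Then $|h|\le R$, and $R\le6$ on the support of $h$. Also $|h|+|Hh|+|\nabla h|+|\Delta h|\le Ce$. Inequality \eqref{hardy2} with $t=2$ gives $\int_Mh^2R^{-2}\le C\eps$. Since $H^2\le2+2e^2$, we get
\begin{equation}\label{w1}
\int_M(1+H^2)h^2R^{-2}\le C\eps.
\end{equation}
As $|\nabla R|^2\le1-b^2$, we have
\begin{align*}
\Delta R^{-\alpha}&=\alpha R^{-\alpha-2}\bigl(n-nHRb-(\alpha+2)|\nabla R|^2\bigr)\\
&\ge\alpha(n-2-\alpha+b^2)R^{-\alpha-2}-CH^2R^{-\alpha}.
\end{align*}
We multiply by $h^2$ and integrate. Using $\Delta h^2=2h\Delta h-2|\nabla h|^2$, \eqref{w1} and $\alpha\le2$, we obtain
$$\int_M\Bigl(2|\nabla h|^2+\alpha(n-2-\alpha+b^2)\frac{h^2}{R^2}\Bigr)R^{-\alpha}\le C\eps+C\sqrt\eps\Bigl(\int_Mh^2R^{-2\alpha}\Bigr)^{1/2}.$$
If $n=3$, then $\alpha=1$ and \eqref{w1} bounds the last integral. If $n\ge4$, then $\alpha<n-2$ and $h^2R^{-2\alpha}\le Ch^2R^{-\alpha-2}$, so the last term can be absorbed. In both cases
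\begin{equation}\label{w2}
\int_M\bigl(|\nabla h|^2+b^2h^2R^{-2}\bigr)R^{-\alpha}\le C\eps.
\end{equation}

It remains to replace $R$ by $|y-p|$. Let $\psi=h^2/R^2\le1$. The identity $r^2-1=2\scal X{X-p}-|X-p|^2$ gives $|h|/R\le C(|b|+s+R)$. Hence $\psi^2\le C(b^2\psi+s^2\psi+h^2)$. On $\An$ we have $s=|\nabla h|$, and outside $\An$ we have $R\ge\frac12$. So \eqref{w1} and \eqref{w2} imply $\int_M\psi^2R^{-\alpha}\le C\eps$.

Now let $\rho=(|X-\scal Xpp|^2+\tau^2)^{1/2}\le R$. We have $|\nabla\psi|\le2(|\nabla h|+\psi)/R$, $\alpha\le2$ and $\alpha<n-1$. By \eqref{hardy2},
\begin{equation}\label{w3}
\int_M\psi^2\rho^{-\alpha}\le C\int_M(|\nabla h|^2+\psi^2)R^{-\alpha}+C\int_MH^2\psi\le C\eps.
\end{equation}
On $\An$, set $D=|y-p|+\tau$. Then $R\le|h|+D$ and $\rho\le2D$. If $|h|\le D$ we have $R\le2D$, and otherwise $\psi\ge\frac14$. Thus, on $\An$,
$$(s^2+h^2)D^{-\alpha}\le C(|\nabla h|^2+h^2)R^{-\alpha}+C\psi^2\rho^{-\alpha}.$$
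We integrate, use \eqref{w1}--\eqref{w3}, and let $\tau\to0$.
\end{proof}

\section{Spherical harmonics of degree $k$}\label{sharm}

Let $\hk$ be the $\mu_k$-eigenspace of $\Delta_S$, and let $\|\cdot\|_{\S^n}$ be the norm of $L^2(\sigma)$. The sequence $m_k$ is nondecreasing, and $m_k\simeq k^{n-1}$ for $k\ge1$. For an orthonormal basis $(Y_i)$ of $\hk$, the following sums are rotation invariant, hence constant. Integration and Bochner's formula give
\begin{equation}\label{add}
\sum Y_i^2=m_k,\qquad\sum|\nabla Y_i|^2=m_k\mu_k,\qquad\sum|\nabla^2Y_i|^2\le m_k\mu_k^2.
\end{equation}
We transplant $f\in C^\infty(\S^n)$ to $M$ by $Tf=\chi(r)f(y)$. By \eqref{point} and \eqref{polar}, for $Y\in\hk$,
\begin{equation}\label{res}
|(\Delta-\mu_k)TY|\le C\bigl((|r-1|+s^2)|\nabla^2Y|+e|\nabla Y|+e|Y|\bigr)\mathbf 1_\An.
\end{equation}
With \eqref{add} and Lemma \ref{L2}, this gives an averaged estimate which is uniform in $k\ge1$:
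\begin{equation}\label{HS}
\sum_i\|(\Delta-\mu_k)TY_i\|_2^2\le C\eps\,m_k\mu_k^2.
\end{equation}
Let $G=\{\vartheta<\frac12\}$. Since $\int f^2dm\le2^n\|Tf\|_2^2$, Lemma \ref{weak} gives
\begin{equation}\label{lower}
\|f\|_{\S^n}^2\le C\|Tf\|_2^2+\int_Gf^2d\sigma,\qquad\sigma(G)\le C\eps.
\end{equation}

\begin{lemma}\label{quasi}
For $k\ge1$ and $Y\in\hk$, we have $\|(\Delta-\mu_k)TY\|_2\le Ck^{a_n}\sqrt\eps\,\mu_k\|Y\|_{\S^n}$.
\end{lemma}

\begin{proof}
Define a measure $\eta$ on $\S^n$ by $\int f\,d\eta=\int_\An(s^2+(r-1)^2)f(y)$. We use the $TT^*$ argument familiar from Fourier restriction to fractal measures \cite{Ma}. By \cite[Theorem 7.32.2]{Sz}, the kernel of the orthogonal projection onto $\hk$ satisfies
$$|\Pi_k(p,y)|\le Ck^{n-1}\bigl(1+k\min(|y-p|,|y+p|)\bigr)^{-\frac{n-1}2}.$$
As $\alpha\le\frac{n-1}2$, Proposition \ref{tilt} gives $\sup_p\int|\Pi_k(p,y)|\,d\eta(y)\le C\eps k^{n-1-\alpha}$. By Schur's test, this bounds the operator with kernel $\Pi_k$ on $L^2(\eta)$. That operator is the product of the restriction map $\hk\to L^2(\eta)$ with its adjoint. So
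\begin{equation}\label{restr}
\int Y^2d\eta\le C\eps(k+1)^{2a_n}\|Y\|_{\S^n}^2,
\end{equation}
which also holds for $k=0$.

Let $P$ be the homogeneous harmonic extension of $Y$. On $T\S^n$ we have $\nabla^2Y=\nabla^0dP-kY\,can$. The functions $\partial_i\partial_jP$ belong to $\mathcal H^{k-2}$ (they vanish if $k=1$). Two applications of $\sum_i\|\partial_iP\|_{\S^n}^2=(\mu_k+k^2)\|P\|_{\S^n}^2$ show that $\sum\|\partial_i\partial_jP\|_{\S^n}^2\le Ck^4\|Y\|_{\S^n}^2$. By \eqref{restr}, the first term of \eqref{res} therefore has squared norm at most $C\eps k^{4+2a_n}\|Y\|_{\S^n}^2$. By \eqref{add}, the other two have squared norm at most $C\eps k^{n+1}\|Y\|_{\S^n}^2$, and $n+1\le4+2a_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{smain}

\begin{lemma}\label{count}
There is $L=L(n)\ge1$ such that, if $L\sqrt\eps\le\frac12$ and $1\le k_1\le k_2$, the interval
$$\Bigl[(1-L\sqrt\eps)\mu_{k_1},\ \bigl(1+8L\sqrt\eps+\frac8{k_2}\bigr)\mu_{k_2}\Bigr]$$
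contains at least $m_{k_1}+\dots+m_{k_2}$ eigenvalues of $M$.
\end{lemma}

\begin{proof}
Let $l=\lceil L\sqrt\eps\,k_2\rceil$, so that $1\le l\le k_2$. Since $\mu_{k_2+2l}\le(1+2l/k_2)^2\mu_{k_2}$, the interval above contains $I=[(1-L\sqrt\eps)\mu_{k_1},\mu_{k_2+2l}]$. Let $E$ be the spectral projection of $\Delta$ on $I$. Let $V=\bigoplus_{k=k_1}^{k_2+l}\hk$, and let $V_0$ be the kernel of $ET$ on $V$. Then
$${\rm rank}\,E\ge\dim V-\dim V_0\ge m_{k_1}+\dots+m_{k_2}+lm_{k_2}-\dim V_0.$$
It is thus enough to prove that $\dim V_0\le lm_{k_2}$.

By \eqref{lower}, the nonnegative quadratic form $C\|(1-E)Tf\|_2^2+\int_Gf^2d\sigma$ is at least $\|f\|_{\S^n}^2$ on $V_0$. So $\dim V_0$ is at most its trace on $V$. Let $d_k$ be the distance from $\mu_k$ to $\partial I$. We have $\|(1-E)TY\|_2\le d_k^{-1}\|(\Delta-\mu_k)TY\|_2$. Then \eqref{add} and \eqref{HS} give
$$\dim V_0\le C\eps\,m_{k_2}\sum_{k=k_1}^{k_2+l}\Bigl(1+\frac{\mu_k^2}{d_k^2}\Bigr).$$
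The distance from $\mu_k$ to the lower end of $I$ is at least $\mu_k\max(L\sqrt\eps,\frac{k-k_1}{2k_2})$. Its distance to the upper end is at least $\mu_k\frac{k_2+2l-k}{2k_2}$. As $k_2\le l/(L\sqrt\eps)$, the sum is at most
$$2k_2+\frac l{L^2\eps}+2\sum_{i\ge l}\frac{4k_2^2}{i^2}\le\frac{19\,l}{L^2\eps}.$$
Hence $\dim V_0\le CL^{-2}lm_{k_2}$, and we choose $L^2\ge C$.
\end{proof}

Call a degree $k\ge1$ \emph{low} if $k^{a_n+1}\sqrt\eps\le c_0$, and \emph{high} otherwise, where $c_0(n)$ is small. Let $k$ be low and $Y\in\hk$. Since $n-1\le2a_n+2$, we have $\int_GY^2d\sigma\le C\eps m_k\|Y\|_{\S^n}^2\le\frac12\|Y\|_{\S^n}^2$. By \eqref{lower}, $\|Y\|_{\S^n}\le C\|TY\|_2$. So $T\hk$ has dimension $m_k$, and by Lemma \ref{quasi} its elements satisfy $\|(\Delta-\mu_k)u\|_2\le C_1k^{a_n}\sqrt\eps\,\mu_k\|u\|_2$, with $C_1$ independent of $c_0$. By the spectral theorem, the interval
$$J_k=\bigl[(1-C_1k^{a_n}\sqrt\eps)\mu_k,\ (1+C_1k^{a_n}\sqrt\eps)\mu_k\bigr]$$
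contains at least $m_k$ eigenvalues. We take $C_1\ge L$ and then $c_0\le1/(4C_1)$. These intervals are then disjoint, because $(1+\frac1{4k})\mu_k<(1-\frac1{4(k+1)})\mu_{k+1}$. For a high degree $k$, let $J_k$ be the interval of Lemma \ref{count} with $k_1=k_2=k$.

We claim that, for any finite set $K$ of positive degrees, $\bigcup_{k\in K}J_k$ contains at least $\sum_{k\in K}m_k$ eigenvalues. By treating each component separately, we may assume that this union is connected. Let $k_1=\min K$ and $k_2=\max K$. If $k_2$ is low, then $K=\{k_2\}$ and the claim is already proved. If $k_2$ is high, the union contains the interval of Lemma \ref{count}, and the claim follows.

Each $J_k$ contains finitely many eigenvalues, all nonzero. Hall's marriage theorem for infinite families of finite sets \cite{Ha} therefore gives an injection $j$ with $j(0)=0$ and $\lambda_{j(i)}(M)\in J_k$ whenever $\lambda_i(\S^n)=\mu_k$. By the definition of low and high degrees, this gives \eqref{each}. The first inequality in \eqref{unif} follows from $\min(k^{a_n}\sqrt\eps,1/k)\le\eps^{\beta_n}$. The second holds because one of $j(0),\dots,j(i)$ is at least $i$.\qed

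\section{Some examples}\label{sex}

To prove Theorem \ref{example}, we glue many concentric spheres so that they vibrate as a single one. One of them carries a small dent, which resonates with $\mu_k$ and pushes an eigenvalue out of the cluster. In this section, integrals and $L^2$ products refer to the Riemannian measures.

\subsection{Gluing spheres}
Let $N\ge2$ and $\theta=1/N$. Let $B$ be a small ball of $\S^n$, and let $S'$ be a smooth radial graph contained in the closed unit ball and equal to $\S^n$ outside $B$. We identify $S'$ with $\S^n$ by radial projection. On the space $\mathcal E$ of pairs $(u,v)$ of $H^1$ functions with $v=u$ outside $B$, we consider
$$Q_\lambda(u,v)=(1-\theta)Q^0_\lambda(u)+\theta Q'_\lambda(v),$$
where $Q^0_\lambda(u)=\int_{\S^n}(|\nabla u|^2-\lambda u^2)$ and $Q'_\lambda(v)=\int_{S'}(|\nabla v|^2-\lambda v^2)$. Let $0=\lambda_0^*<\lambda_1^*\le\cdots$ be the eigenvalues of this problem.

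Spheres are already joined by catenoidal necks in \cite{AGR}. The identification of two sheets by many handles is also known in the intrinsic setting \cite{Kh,AP}. We need both at once.

\begin{lemma}\label{glue}
There are closed connected embedded hypersurfaces $M_b$ in the closed unit ball such that, as $b\to0$, $\lambda_i(M_b)\to\lambda_i^*$ for each $i$. Moreover $\Vol M_b$ and $\int_{M_b}H^2$ tend to their values on the disjoint union of $S'$ and $N-1$ unit spheres.
\end{lemma}

\begin{proof}
In this proof constants may depend on $N$ and $S'$. With $t=\log r$, the Euclidean metric is $r^2(dt^2+can)$. Define $\ell$ by $\ell^n=b^{n-3/2}$, so that $\ell\to0$ and $b/\ell\to0$. Let $\zeta$ be a cut-off function equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,\infty)$. Set
$$F(\rho)=\int_b^\rho\frac{\zeta(z/\ell)\,dz}{\sqrt{(z/b)^{2n-2}-1}}.$$
Note that $F(\ell)\to0$. The $i$-th sheet is $\S^n$ if $i<N$ and $S'$ if $i=N$, translated by $-2(i-1)F(\ell)$ in the variable $t$.

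Take a maximal family of disjoint balls of radius $N\ell$ in $\S^n$, which we call cells. Their doubles cover $\S^n$ with bounded overlap. In each cell choose $N-1$ disjoint balls of radius $\ell$. Over the $i$-th one, replace sheets $i$ and $i+1$ by the neck $t=-(2i-1)F(\ell)\pm F(\rho)$, where $\rho\in[b,\ell]$ is the distance to the center. For $i=N-1$ we omit the cells whose double meets $B$. This defines $M_b$.

Let $\hat H$ be the mean curvature of a neck for $dt^2+can$. Up to sign, $n\hat H=f'+(n-1)f\cot\rho$, where $f=F'/\sqrt{1+F'^2}$. For $\rho\le\ell/3$ we have $f=(b/\rho)^{n-1}$, so $\hat H=O(\ell)$. Elsewhere $\hat H=O(b^{n-1}\ell^{-n})=O(\sqrt b)$. The conformal change gives $rH=\hat H+\gamma$, so $|H|\le1+o(1)$ on the necks. The parts $\{\rho\le\sqrt{b\ell}\}$ have total volume tending to $0$, and $F'\to0$ uniformly outside them. This gives the limits of $\Vol M_b$ and $\int H^2$. Lipschitz pairs are dense in $\mathcal E$ and lift to $M_b$ with bounded gradient. So we also get $\limsup\lambda_i(M_b)\le\lambda_i^*$.

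Conversely, let $w_b$ be bounded in $H^1(M_b)$. After removal of the parts $\{\rho<2b\}$, each sheet is uniformly bi-Lipschitz to a perforated sphere, and its metric converges in measure. We extend $w_b$ from the annuli $\{2b\le\rho\le3b\}$ into the holes. This gives functions $w_b^1,\dots,w_b^N$ bounded in $H^1(\S^n)$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^2$, and the energy is lower semicontinuous.

Rescaled by $1/b$, the pieces $\{\rho\le3b\}$ converge to a fixed connected piece of catenoid. The Poincar\'e inequality there bounds $\int_{\{\rho\le2b\}}w_b^2$ by $C\int_{\{2b\le\rho\le3b\}}w_b^2+Cb^2\int_{\{\rho\le3b\}}|\nabla w_b|^2$. So no $L^2$ mass is lost in the limit. It also bounds the squared difference of the means of $w_b$ on the two annuli of a neck by $Cb^{2-n}\int_{\{\rho\le3b\}}|\nabla w_b|^2$. We compare these means with the means on the doubled cell $U$ through a dyadic chain of balls, and obtain
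$$\int_U|w_b^i-w_b^{i+1}|^2\le C\bigl(\ell^2+\ell^nb^{2-n}\log^2b\bigr)E_U.$$
Here $E_U$ is the energy of $w_b$ and of its extensions over $U$. Since $\ell^nb^{2-n}=\sqrt b$, summing over the cells shows that the limit has the form $(u,\dots,u,v)$ with $(u,v)\in\mathcal E$. Applied to the first $i+1$ eigenfunctions, this gives $\liminf\lambda_i(M_b)\ge\lambda_i^*$.
\end{proof}

\subsection{Proof of Theorem \ref{example}}
Fix $\psi\ge0$, smooth and compactly supported in the unit ball of $\R^n$, whose graph over that ball has first Dirichlet eigenvalue $\kappa^2\le\frac1{16}$. A large multiple of any bump function will do, as one sees by using $\psi$ as a test function.

Let $k\ge k_0$, $\delta\in[\frac\kappa{2k},\frac{2\kappa}k]$ and $\theta\le c_1/k$, where $k_0$ is large and $c_1$ is small. Let $B=B(p,\delta)$. In normal coordinates at $p$, define $S'$ by $\log r=-\delta\psi(\cdot/\delta)$, and let $\Sigma$ be its part over $B$. As $\delta\to0$, $\delta^{-1}\Sigma$ converges smoothly to the graph of $-\psi$. So $\Sigma$ is uniformly bi-Lipschitz to $B$, and its first Dirichlet eigenvalue is $\Lambda=(\kappa^2+o(1))\delta^{-2}$. The second one is at least $(1+c)\Lambda$. The positive normalized first eigenfunction $\varphi$, extended by $0$, satisfies $\int_\Sigma\varphi\simeq k^{-n/2}$.

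\emph{The coupling.} Set $\|u\|_*^2=\int_{\S^n}(|\nabla u|^2+k^2u^2)$ and
$$\Gamma(u)=Q'_\Lambda(u,\varphi)=\int_{\partial B}u\,\partial_{\bf n}\varphi.$$
Let $\Gamma_j$ be the norm of $\Gamma$ on $\mathcal H^j\subset L^2$. We have $|\Gamma(u)|\le Ck\|u\|_*$. Also $\partial_{\bf n}\varphi\le0$ and $\int_{\partial B}|\partial_{\bf n}\varphi|=\Lambda\int_\Sigma\varphi\simeq k^{2-n/2}$. Since $k\delta\le\frac12$, Bernstein's inequality shows that the zonal harmonic of degree $k$ with pole $p$ is at least half its maximum on $\overline B$. With \eqref{add}, we get
$$\Gamma_k^2\ge ck^3,\qquad\Gamma_j^2\le Ck^3\ \ (j\le2k),\qquad\sum_j\frac{\Gamma_j^2}{\mu_j+k^2}\le Ck^2.$$
As $|\mu_j-\mu_k|=|j-k|(j+k+n-1)$, it follows that
\begin{equation}\label{sums}
\sum_{j\ne k}\frac{\Gamma_j^2}{|\mu_j-\mu_k|}\le Ck^3,\qquad\sum_{j\ne k}\frac{\Gamma_j^2}{(\mu_j-\mu_k)^2}\le Ck.
\end{equation}
When $\delta$ runs through its interval, $\Lambda$ goes from $(4+o(1))k^2$ to $(\frac14+o(1))k^2$. Since $\theta k^3\le c_1k^2$, by continuity we can fix $\delta$ so that
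\begin{equation}\label{tune}
\Lambda-\mu_k=\theta\sum_{j\ne k}\frac{\Gamma_j^2}{\mu_j-\mu_k}=O(c_1k^2).
\end{equation}

\emph{The splitting.} Let $x=c_2\sqrt\theta\,k^{3/2}$. We choose $c_2$ small first, and then $c_1$ small in terms of $c_2$. Then $x/k$ and $\theta k^2/x$ are as small as we wish.

Write $(u,v)\in\mathcal E$ uniquely as $v=\tilde u+z\varphi+w$, where $\tilde u=u-(\int_\Sigma u\varphi)\varphi$, $z\in\R$, and $w\in H_0^1(\Sigma)$ is orthogonal to $\varphi$. Then
$$Q'_\lambda(v)=Q'_\lambda(\tilde u+w)+2z\Gamma(u)+(\Lambda-\lambda)z^2.$$
Let $|\lambda-\mu_k|=x$. We have $\|\tilde u\|_*\le C\|u\|_*$, and the spectral gap of $\Sigma$ gives $Q'_\lambda(w)\ge c\|w\|_*^2$. So there is $C_0(n)$ such that $Q_\lambda\ge q_\lambda^-+c\theta\|w\|_*^2$, and $Q_\lambda\le q_\lambda^+$ when $w=0$, where
$$q^\pm_\lambda(u,z)=Q^0_\lambda(u)\pm C_0\theta\|u\|_*^2+2\theta z\Gamma(u)+\theta(\Lambda-\lambda)z^2.$$
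The first two terms add up to $(1\pm C_0\theta)Q^0_{\lambda'}(u)$, with $\lambda'=\lambda+O(\theta k^2)$. We complete the square in each $\mathcal H^j$. Up to positive factors, $q_\lambda^\pm$ becomes the direct sum of $Q^0_{\lambda'}$ and $\Phi z^2$, where
$$\Phi=(1\pm C_0\theta)(\Lambda-\lambda)-\theta\sum_j\frac{\Gamma_j^2}{\mu_j-\lambda'}=\frac{\theta\Gamma_k^2}{\lambda'-\mu_k}+O(x).$$
The last equality uses \eqref{sums} and \eqref{tune}, and its implied constant depends only on $n$. Since $\theta\Gamma_k^2\ge cx^2/c_2^2$, the number $\Phi$ has the sign of $\lambda-\mu_k$.

Let $i_0=m_0+\dots+m_{k-1}$. For $\lambda=\mu_k-x$, we conclude that $Q_\lambda$ is negative definite on a space of dimension $i_0+1$. For $\lambda=\mu_k+x$, it is positive definite on a space of codimension $i_0+m_k$. Hence
$$\lambda^*_{i_0}<\mu_k-x,\qquad\lambda^*_{i_0+m_k}>\mu_k+x.$$
For $b$ small, $M_b$ therefore has at most $m_k-1$ eigenvalues in $[\mu_k-x,\mu_k+x]$.

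\emph{The pinching.} On $\Sigma$ we have $|H|\le Ck$. So for $b$ small, $\|H\|_2^2=1+O(\theta k^{2-n})$ on $M_b$, and $R_{ext}\le1$. To estimate $\lambda_1^*$, let $0\le\lambda\le n$. Since $v-u\in H_0^1(\Sigma)$,
$$\int_\Sigma v^2\le C\int_Bu^2+Ck^{-2}\Bigl(\int_B|\nabla u|^2+\int_\Sigma|\nabla v|^2\Bigr).$$
As $k$ is large, this gives $Q_\lambda(u,v)\ge Q^0_\lambda(u)-C\theta\int_B(|\nabla u|^2+u^2)$. If $u$ has mean zero, write $u=u_1+u'$ with $u_1\in\mathcal H^1$ and $u'\perp\mathcal H^1$. Then
$$Q_\lambda(u,v)\ge(n-\lambda-C\theta k^{-n})\int_{\S^n}u_1^2+\bigl(\tfrac12-C\theta\bigr)\int_{\S^n}|\nabla u'|^2.$$
So $\lambda_1^*\ge n-C\theta k^{-n}$. Thus, for $b$ small, $M_b$ satisfies $(R_\eps)$ and $(\Lambda_\eps)$ as soon as $C\theta k^{2-n}\le\eps$.

Take the least $N$ for which this condition and $\theta\le c_1/k$ hold. Then
$$\frac x{\mu_k}\simeq\sqrt{\frac\theta k}\simeq\min\Bigl(k^{\frac{n-3}2}\sqrt\eps,\frac1k\Bigr).$$
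Finally $\bigl|\mu_k\|H\|_2^2-\mu_k\bigr|\le C\theta k^2\le x/2$, and the theorem follows.\qed

\subsection{Optimality in Theorem \ref{haus}}
For any closed hypersurface, without normalization,
$$\|H\|_2\|X-\xb\|_2\le\tfrac12\bigl(\|H\|_2^2+\|X\|_2^2\bigr)=1+\tfrac12\|H\nu-X\|_2^2.$$
We modify $\S^n$ over a cap and leave a hemisphere unchanged. The Hausdorff distance from the result to any round sphere is then at least $c\max|r-1|$. For a radial graph $r=1+u$ with $|u|\le\frac12$ and bounded gradient, $|H\nu-X|\le C(|u|+|\nabla u|+|\nabla^2u|)$. Let $x$ be normal coordinates on the cap, and let $\psi$ be a bump function equal to $1$ near $0$. As $\delta\to0$, the following hypersurfaces have $\Vol M\|H\|_q^n$ bounded and satisfy $(P_\eps)$.
\begin{itemize}
\item For $n\le3$, take $u=\delta\psi$. Then $\eps\simeq\delta^2$ and $\max|r-1|\simeq\delta$.
\item For $n=4$ and $q\ge4$, take $u=\delta^2\psi(x)\log(|x|^2+\delta^2)$. Then $\eps\simeq\delta^4\log\frac1\delta$ and $\max|r-1|\simeq\delta^2\log\frac1\delta$.
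\item For $n\ge5$ and $q\ge n$, take $u=\delta^{2-n/q}\psi(x/\delta)$. Then $\eps\simeq\delta^{n-2n/q}$ and $\max|r-1|\simeq\delta^{2-n/q}$.
\item For $n\ge4$ and $n-1<q<n$, attach a capped radial tube as in \cite{AG2}, of radius $\delta$ and length $\delta^{q-n+1}$. The new part has volume $\simeq\delta^q$ and $|H|\le C/\delta$. Then $\eps\simeq\delta^{q-2}$ and $\max|r-1|\simeq\delta^{q-n+1}$.
\end{itemize}
In each case $\max|r-1|\simeq\omega(\eps)$.\qed

\begin{thebibliography}{99}
\bibitem{Al} {\sc W. K. Allard}, {\em An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. {\bf 44} (1986), 1--28.
\bibitem{AP} {\sc C. Ann\'e, O. Post}, {\em Manifolds with many small wormholes: norm resolvent and spectral convergence}, arXiv:2501.14368.
\bibitem{AG1} {\sc E. Aubry, J.-F. Grosjean}, {\em Spectrum of hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, J. Funct. Anal. {\bf 271} (2016); quoted from arXiv:1210.5690.
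\bibitem{AG2} {\sc E. Aubry, J.-F. Grosjean}, {\em Metric shape of hypersurfaces with small extrinsic radius or large $\lambda_1$}, arXiv:1210.5689.
\bibitem{AGR} {\sc E. Aubry, J.-F. Grosjean, J. Roth}, {\em Hypersurfaces with small extrinsic radius or large $\lambda_1$ in Euclidean spaces}, arXiv:1009.2010.
\bibitem{Ca} {\sc G. Carron}, {\em In\'egalit\'es de Hardy sur les vari\'et\'es riemanniennes non-compactes}, J. Math. Pures Appl. {\bf 76} (1997), 883--891.
\bibitem{CG} {\sc B. Colbois, J.-F. Grosjean}, {\em A pinching theorem for the first eigenvalue of the Laplacian on hypersurfaces of the Euclidean space}, Comment. Math. Helv. {\bf 82} (2007), 175--195.
\bibitem{Ha} {\sc M. Hall}, {\em Distinct representatives of subsets}, Bull. Amer. Math. Soc. {\bf 54} (1948), 922--926.
\bibitem{HK} {\sc T. Hasanis, D. Koutroufiotis}, {\em Immersions of bounded mean curvature}, Arch. Math. {\bf 33} (1979), 170--171.
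\bibitem{HX} {\sc Y. Hu, S. Xu}, {\em Recognizing shape via 1st eigenvalue, mean curvature and upper curvature bound}, arXiv:1905.01664.
\bibitem{Kh} {\sc A. Khrabustovskyi}, {\em Homogenization of spectral problem on Riemannian manifold consisting of two domains connected by many tubes}, arXiv:1011.3931.
\bibitem{Ma} {\sc P. Mattila}, {\em Fourier analysis and Hausdorff dimension}, Cambridge University Press (2015).
\bibitem{MS} {\sc J. H. Michael, L. M. Simon}, {\em Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. {\bf 26} (1973), 361--379.
\bibitem{Re} {\sc R. C. Reilly}, {\em On the first eigenvalue of the Laplacian for compact submanifolds of Euclidean space}, Comment. Math. Helv. {\bf 52} (1977), 525--533.
\bibitem{Ro} {\sc J. Roth}, {\em Extrinsic radius pinching for hypersurfaces of space forms}, Diff. Geom. Appl. {\bf 25} (2007), 485--499.
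\bibitem{St} {\sc E. M. Stein}, {\em Harmonic analysis}, Princeton University Press (1993).
\bibitem{Sz} {\sc G. Szeg\H o}, {\em Orthogonal polynomials}, 4th ed., Amer. Math. Soc. (1975).
\bibitem{Ta} {\sc G. Talenti}, {\em Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa (4) {\bf 3} (1976), 697--718.
\bibitem{To} {\sc P. Topping}, {\em Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. {\bf 83} (2008), 539--546.
\end{thebibliography}
\end{document}
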